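# Uniform approximation of operator powers by compressions: the optimal class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Tomilov proved that if $T^n\to0$ weakly and the spectrum of $T$ contains the unit circle, then compressions of the powers of $T$ approximate the powers of any strict contraction $C$, uniformly in $n$ and with error tending to $0$. We show that the operators $C$ with this property are exactly the contractions of class $C_{00}$. For strict contractions we obtain errors of small trace norm and arbitrarily slowly growing rank. For every unitary $T$ we determine all operators that can be approximated. We also give necessary and sufficient conditions in two settings in which one of the hypotheses on $T$ is dropped.

## 1. Introduction

Hilbert spaces are complex and separable. We write $\mathbb D$ for the open unit disc and $\mathbb T$ for the unit circle. An operator $T$ is *weakly stable* if $T^n\to0$ in the weak operator topology. We call it *admissible* if, in addition, $\mathbb T\subset\sigma(T)$. A sequence $X_n$ tends to $0$ *$*$-strongly* if $X_n\to0$ and $X_n^*\to0$ strongly. An operator $C$ is of *class $C_{00}$* if $C^n\to0$ $*$-strongly.

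For $T\in B(H)$, $C\in B(K)$ and an isometry $V:K\to H$, put
$$\Delta_n(V)=V^*T^nV-C^n .$$
Thus $\Delta_n(V)$ compares the compression of $T^n$ to $VK$ with the $n$-th power of a unitarily equivalent copy of $C$. We write $C\prec T$ if for every $\varepsilon>0$ there is an isometry $V$ with
$$\sup_{n\ge1}\|\Delta_n(V)\|\le\varepsilon\qquad\text{and}\qquad\lim_{n\to\infty}\|\Delta_n(V)\|=0. \tag{1.1}$$
We write $C\prec_uT$ if only the first condition is required.

### Previous results

Hamdan showed that a weakly stable unitary $T$ has spectrum $\mathbb T$ if and only if
$$\inf_{\|x\|=1}\ \sup_{n\ge1}|\langle T^nx,x\rangle|=0; \tag{1.2}$$
see the account in [8, §1]. Müller and Tomilov [7] proved that the zero operator on an infinite-dimensional space satisfies $0\prec T$ for every admissible $T$. They then obtained the following theorem.

**Theorem MT** ([8, Theorem 1.2]). *If $T$ is admissible and $\|C\|<1$, then $C\prec T$.*

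They also showed that, for a fixed $N$ and $\|C\|<1$, one can achieve $\Delta_1(V)=\dots=\Delta_N(V)=0$, with no control of the later powers [8, Theorem 1.3]. This needs only that the polynomial hull of $\sigma(T)$ contains $\mathbb D$. It partly extends Bourin's pinching theorem [4]. For the special class of BCP contractions $T$, all powers of a strict contraction can be matched exactly [2].

To my knowledge, Theorem MT is the strongest known result that controls all powers of a general admissible operator. Later work treats finite tuples [6, 9] and norm-continuous families on an interval [10].

### New results

The main theorem identifies the exact class of operators for which Theorem MT holds.

**Theorem 1.** *For $C\in B(K)$ the following are equivalent.*

1. *$C\prec T$ for every admissible $T$.*
2. *$C\prec_uT$ for every admissible $T$.*
3. *$C$ is a contraction of class $C_{00}$.*

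*In this case the errors $\Delta_n(V)$ in (1.1) can all be taken compact.*

The new cases include the Bergman shift, all compressed shifts $S_\theta$ with $\theta$ inner, and the direct sum of all nilpotent Jordan blocks. Theorem 1 does not follow from Theorem MT by approximating $C$. Indeed, if $C$ has spectral radius $1$, then $\sup_n\|C^n-C_1^n\|\ge1$ for every strict contraction $C_1$.

Under the original hypotheses the conclusion can be strengthened. Let $\|\cdot\|_1$ denote the trace norm.

**Theorem 2.** *Let $T$ be admissible, and let $C$ be a strict contraction or a countable direct sum of strict contractions. Let $\varepsilon>0$, and let $r_n\ge0$ be integers with $r_n\to\infty$. There is an isometry $V$ such that*
$$\operatorname{rank}\Delta_n(V)\le r_n\ \ (n\ge1),\qquad \sup_n\|\Delta_n(V)\|_1\le\varepsilon,\qquad \|\Delta_n(V)\|_1\to0 .$$

Taking $r_1=\dots=r_N=0$ gives the conclusions of Theorems 1.2 and 1.3 of [8] on a single subspace.

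For unitary $T$, which is Hamdan's setting, we describe the relation $\prec$ completely. Let $C$ be a contraction. Let $U\in B(\widehat K)$ be its minimal unitary dilation, with embedding $J:K\to\widehat K$. The subspaces
$$\widehat K_f=\{y\in\widehat K:\ \|J^*U^ny\|\to0\text{ as }|n|\to\infty\},\qquad \widehat K_r=\widehat K\ominus\widehat K_f$$
reduce $U$, so $U=U_r\oplus U_f$. In the language of [12], $\widehat K_r$ is the closed span of the residual and $*$-residual parts. It is zero exactly when $C$ is of class $C_{00}$. We allow operators on the zero space, with empty spectrum.

**Theorem 3.** *Let $T$ be any unitary operator and $C$ any operator. Then $C\prec T$ if and only if $C$ is a contraction and $T$ has a direct summand unitarily equivalent to $U_r\oplus T'$, where $T'$ is a weakly stable unitary with $\sigma(U_f)\subset\sigma(T')$.*

The next theorem dispenses with weak stability.

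**Theorem 4.** *For a contraction $T$ the following are equivalent.*

1. *$C\prec_uT$ for every contraction $C$ of class $C_{00}$.*
2. *$\lambda\prec_uT$ for every $\lambda\in\mathbb D$, regarded as an operator on $\mathbb C$.*
3. *For all $\zeta\in\mathbb T$ and $\delta>0$ there is a unit vector $x$ with $\|Tx-\zeta x\|<\delta$ and $\limsup_n|\langle T^nx,x\rangle|<\delta$.*

*If $T$ is unitary, these conditions are also equivalent to (1.2).*

The last theorem dispenses with the spectral hypothesis and allows $\|C\|>1$. Let $\|\cdot\|_e$ denote the essential norm.

**Theorem 5.** *Let $T$ be weakly stable on an infinite-dimensional space $H$, and let $C$ be of class $C_{00}$. The following are equivalent.*

1. *$\|p(C)\|\le\|p(T)\|_e$ for every polynomial $p$ with square matrix coefficients.*
2. *For every $\varepsilon>0$ and every finite-dimensional $M\subset H$ there is an isometry $V:K\to M^\perp$ satisfying (1.1).*

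**Method.** The averaging in Lemma 2.1 is a matrix version of the argument in [7, Lemma 6.1] and [8, §6]. The passage from finite to infinite dimensions follows Arveson's proof [1] of Voiculescu's theorem [13]. The additional point is that a $*$-strongly null sequence has a partition of unity that almost commutes with all its terms at once (Lemma 2.3). Necessity in Theorem 3 rests on a rigidity statement (Lemma 5.1).

## 2. An approximation theorem for sequences of operators

In this section $(T_n)_{n\ge0}$ is any bounded sequence in $B(H)$ with $T_0=I$, and $b=\sup_n\|T_n\|$. Define a seminorm by
$$\omega(x)=\sup_{\|y\|\le1}\ \limsup_{n\to\infty}\ \max\{|\langle T_nx,y\rangle|,\ |\langle T_n^*x,y\rangle|\}.$$
Then $\omega(x)\le b\|x\|$, and $\omega=0$ if $T_n\to0$ weakly.

For $Y:F\to H$ with $\dim F<\infty$, put $\omega(Y)=\sup_{\|f\|\le1}\omega(Yf)$. For every finite-dimensional $M\subset H$, with orthogonal projection $P_M$, we have
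$$\limsup_n\|P_MT_nY\|\le\omega(Y),\qquad \limsup_n\|P_MT_n^*Y\|\le\omega(Y). \tag{2.1}$$
Indeed, both sequences are bounded in the finite-dimensional space $B(F,M)$. Each of their limit points $G$ satisfies $|\langle Gf,y\rangle|\le\omega(Yf)\|y\|$.

**Definition.** Let $\dim F<\infty$. A sequence $(\psi_n)_{n\ge0}$ in $B(F)$ is *attainable* if, for every finite-dimensional $M\subset H$, every $N$ and every $\eta>0$, there is an isometry $Y:F\to M^\perp$ with
$$\omega(Y)<\eta,\qquad \|Y^*T_nY-\psi_n\|<\eta\quad(0\le n\le N).$$
It is *exactly attainable* if $Y$ can always be chosen so that, in addition, $Y^*T_nY=\psi_n$ for $0\le n\le N$.

An attainable sequence satisfies $\|\psi_n\|\le b$.

**Lemma 2.1.** *Let $(\psi_n)$ be attainable, with $\psi_n\to0$. For every finite-dimensional $M\subset H$ and $\delta>0$ there is an isometry $Y:F\to M^\perp$ such that, for all $n\ge0$,*
$$\|Y^*T_nY-\psi_n\|\le\delta,\qquad\|P_MT_nY\|\le\delta,\qquad\|P_MT_n^*Y\|\le\delta .$$
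*If $(\psi_n)$ is exactly attainable and $m$ is given, all three norms can also be made zero for $n\le m$.*

*Proof.* Choose $s\in\mathbb N$ and then $\eta>0$ such that $3b/\sqrt s+(s+1)\eta\le\delta$. Choose $N_0$ with $\|\psi_n\|<\eta$ for $n>N_0$, and put $M_0=M$.

For $i=1,\dots,s$ proceed inductively. Choose an isometry $Y_i:F\to H$ with $\omega(Y_i)<\eta$ such that, for $0\le n\le N_{i-1}$,
$$Y_iF\perp T_nM_{i-1}+T_n^*M_{i-1},\qquad \|Y_i^*T_nY_i-\psi_n\|<\eta .$$
Put $M_i=M_{i-1}+Y_iF$. By (2.1) there is $N_i>N_{i-1}$ such that
$$\|P_{M_i}T_nY_i\|<\eta,\qquad\|P_{M_i}T_n^*Y_i\|<\eta\qquad(n>N_i).$$
The ranges of the $Y_i$ are orthogonal to each other and to $M$. Hence $Y=s^{-1/2}\sum_iY_i$ is an isometry into $M^\perp$.

Fix $n$, and call $i$ *good* if $n\notin(N_{i-1},N_i]$. At most one index is not good. For good $i$,
$$\|P_{M_{i-1}}T_nY_i\|<\eta,\qquad\|P_{M_{i-1}}T_n^*Y_i\|<\eta,\qquad\|Y_i^*T_nY_i-\psi_n\|<2\eta .$$
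In particular, $\|Y_i^*T_nY_k\|<\eta$ for distinct good $i$ and $k$.

Let $Y'=s^{-1/2}\sum_{i\text{ good}}Y_i$. Then $\|Y'\|\le1$ and $\|Y-Y'\|\le s^{-1/2}$. Therefore
$$\|Y^*T_nY-\psi_n\|\le\frac{2b}{\sqrt s}+\|Y'^*T_nY'-\psi_n\|\le\frac{2b}{\sqrt s}+(s-1)\eta+2\eta+\frac bs\le\delta .$$
Also, $\|P_MT_nY\|$ and $\|P_MT_n^*Y\|$ are at most $b/\sqrt s+\sqrt s\,\eta\le\delta$.

For the last assertion, take $N_0\ge m$ and choose each $Y_i$ with $Y_i^*T_nY_i=\psi_n$ for $n\le N_{i-1}$. For $n\le m$ all the other terms vanish by the orthogonality conditions. ∎

**Lemma 2.2.** *For $j\ge1$ let $(\psi^{(j)}_n)_n$ be an attainable sequence on a finite-dimensional space $F_j$, tending to $0$. Let $M\subset H$ be finite-dimensional and $\varepsilon>0$. There is an isometry $Z:\bigoplus_jF_j\to M^\perp$ such that the operators*
$$R_n=Z^*T_nZ-\bigoplus_j\psi_n^{(j)}$$
*satisfy $\sup_n\|R_n\|_1\le\varepsilon$. If $T_n\to0$ weakly, then also $\|R_n\|_1\to0$.*

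*If all the sequences are exactly attainable, all $F_j$ are one-dimensional, and $r_n\to\infty$ are given nonnegative integers, one can also arrange that $\operatorname{rank}R_n\le r_n$ for all $n$.*

*Proof.* Choose $\delta_j>0$ with $3\delta_j\dim F_j\le2^{-j}\varepsilon$. Choose $Z_j:F_j\to H$ successively by Lemma 2.1, with tolerance $\delta_j$ and subspace $M+Z_1F_1+\dots+Z_{j-1}F_{j-1}$. Together they define an isometry $Z$.

Let $Q_j$ be the projection onto $F_1\oplus\dots\oplus F_j$, with $Q_0=0$, and put
$$R_{n,j}=Q_jR_nQ_j-Q_{j-1}R_nQ_{j-1}.$$
This is the sum of the $j$-th diagonal block of $R_n$, the column above that block, and the row to its left. Each of the three has norm at most $\delta_j$ and rank at most $\dim F_j$. Hence $\|R_{n,j}\|_1\le2^{-j}\varepsilon$.

The series $\sum_jR_{n,j}$ thus converges in trace norm, and its weak sum is $R_n$. So $\|R_n\|_1\le\varepsilon$. If $T_n\to0$ weakly, then for each $j$ the finite matrix $R_{n,j}$ tends to $0$. Dominated convergence gives $\|R_n\|_1\to0$.

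For the last assertion, choose $m_j$ such that $r_n\ge j$ for all $n>m_j$. By Lemma 2.1 we can make $R_{n,j}=0$ for $n\le m_j$. Then $R_{n,j}=0$ whenever $j>r_n$, so $R_n=Q_{r_n}R_nQ_{r_n}$. ∎

**Lemma 2.3.** *Let $X_n\to0$ $*$-strongly in $B(K)$, and let $\varepsilon>0$. There are positive finite-rank operators $E_j$, $j\ge1$, with $\sum_jE_j^2=I$ strongly and*
$$\sup_n\|[E_j,X_n]\|\le2^{-j}\varepsilon\qquad(j\ge1).$$

*Proof.* Let $c=\sup_n\|X_n\|$, which is finite. Let $P_k$ be finite-rank projections increasing to $I$. By $*$-strong convergence, $z_k=([P_k,X_n])_n$ belongs to the Banach space $\mathcal X$ of norm-null sequences of compact operators, with the supremum norm.

Every bounded functional on $\mathcal X$ has the form $(G_n)\mapsto\sum_n\operatorname{tr}(S_nG_n)$ with $\sum_n\|S_n\|_1<\infty$. We have $\|z_k\|\le2c$, and for each $n$ we have $[P_k,X_n]\to0$ strongly as $k\to\infty$. By dominated convergence, $z_k\to0$ weakly in $\mathcal X$.

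For each $j$ there is $\gamma_j>0$ such that
$$0\le B\le I,\quad\|X\|\le c,\quad\|[B,X]\|\le\gamma_j\quad\Longrightarrow\quad\|[B^{1/2},X]\|\le2^{-j}\varepsilon .$$
To see this, approximate $\sqrt t$ uniformly on $[0,1]$ by a polynomial and use $\|[B^m,X]\|\le m\|[B,X]\|$.

Apply Mazur's theorem to successive tails of $(z_k)$. This gives integers $0=k_0<k_1<\cdots$ and operators $A_j\in\operatorname{conv}\{P_k:k_{j-1}<k\le k_j\}$ with
$$\sup_n\|[A_j,X_n]\|\le\tfrac12\min(\gamma_j,\gamma_{j+1}).$$
Put $A_0=0$. The $A_j$ increase strongly to $I$, and the operators $E_j=(A_j-A_{j-1})^{1/2}$ have the required properties. ∎

The weight $A$ in the next result is needed only for Theorem 3. Elsewhere $A=I$.

**Proposition 2.4.** *Let $\Psi_n\to0$ weakly in $B(K)$. Suppose that $(P_F\Psi_n|_F)_{n\ge0}$ is attainable for every finite-dimensional $F\subset K$. Let $0\le A\le I$ be such that $A\Psi_nA\to0$ $*$-strongly.*

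*Then for every $\varepsilon>0$ and every finite-dimensional $M\subset H$ there is an isometry $V:K\to M^\perp$ such that all the operators*
$$A(V^*T_nV-\Psi_n)A$$
*are compact and have norm at most $\varepsilon$. If $T_n\to0$ weakly, they also tend to $0$ in norm.*

*Proof.* Attainability gives $\|\Psi_n\|\le b$. Put $\Phi_n=A\Psi_nA$. Apply Lemma 2.3 to the sequence $A,\Phi_0,\Phi_1,\dots$, with $\varepsilon/(4b+2)$ in place of $\varepsilon$. Let $F_j=E_jK$. Then $Ex=(E_jx)_j$ defines an isometry $E:K\to\bigoplus_jF_j$.

Apply Lemma 2.2 to $\psi_n^{(j)}=P_{F_j}\Psi_n|_{F_j}$, with $\varepsilon/2$ in place of $\varepsilon$, and put $V=ZE$. With weakly convergent sums,
$$V^*T_nV=E^*R_nE+\sum_jE_j\Psi_nE_j ,$$
and therefore
$$A(V^*T_nV-\Psi_n)A=AE^*R_nEA+\sum_jG_{n,j},\qquad G_{n,j}=AE_j\Psi_nE_jA-\Phi_nE_j^2 .$$
Each $G_{n,j}$ has finite rank, and
$$G_{n,j}=[A,E_j]\Psi_nE_jA+E_jA\Psi_n[E_j,A]+[E_j,\Phi_n]E_j .$$
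Hence $\|G_{n,j}\|\le(2b+1)2^{-j}\varepsilon/(4b+2)=2^{-j-1}\varepsilon$. So $\sum_jG_{n,j}$ converges in norm to a compact operator of norm at most $\varepsilon/2$. Since $\|R_n\|_1\le\varepsilon/2$, the first assertion follows.

For fixed $j$, both $E_j\Psi_nE_j$ and $\Phi_nE_j^2$ tend to $0$ in norm, because $E_j$ has finite rank. By dominated convergence, $\sum_j\|G_{n,j}\|\to0$. If $T_n\to0$ weakly, then $\|R_n\|\to0$ as well. ∎

## 3. Proofs of Theorems 1, 4 and 5

From now on Section 2 is applied with $T_n=T^n$, where $T$ is power bounded. Put
$$\Omega(T)=\Big\{\zeta\in\mathbb T:\ \inf_{\|u\|=1}\big(\|Tu-\zeta u\|+\omega(u)\big)=0\Big\}.$$
If $T$ is weakly stable, then
$$\Omega(T)=\sigma(T)\cap\mathbb T. \tag{3.1}$$
Indeed, $\omega=0$, and the points of $\sigma(T)\cap\mathbb T$ lie on the boundary of $\sigma(T)$, so they are approximate eigenvalues.

**Lemma 3.1.** *Let $U$ be a unitary on a space $L$, with $\sigma(U)\subset\Omega(T)$. Let $J:F\to L$ be an isometry, where $\dim F<\infty$. Then $(J^*U^nJ)_{n\ge0}$ is attainable.*

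*Proof.* Let $\zeta\in\Omega(T)$, and take unit vectors $u_k$ with $\|Tu_k-\zeta u_k\|+\omega(u_k)\to0$. Any weak limit point $u$ of $(u_k)$ satisfies $Tu=\zeta u$. Thus $|\langle u_k,u\rangle|=|\langle T^{*n}u_k,u\rangle|$ for all $n$, and so
$$|\langle u_k,u\rangle|\le\omega(u_k)\|u\|\to0 .$$
Hence $u=0$, that is, $u_k\to0$ weakly. Projecting and normalizing, we see that the infimum defining $\Omega(T)$ remains $0$ on every subspace of finite codimension.

Now fix $M$, $N$ and $\eta$. By the spectral theorem there is a unitary $U_1$, with finite spectrum contained in $\sigma(U)$, such that $\|U^n-U_1^n\|<\eta/2$ for $n\le N$. The space $JF$ lies in the span $G$ of finitely many orthonormal eigenvectors $g_1,\dots,g_d$ of $U_1$. Write $U_1g_i=\zeta_ig_i$.

Given $\gamma>0$, choose successively orthonormal vectors $v_1,\dots,v_d\in M^\perp$ with $\|Tv_i-\zeta_iv_i\|+\omega(v_i)<\gamma$. Define an isometry $S:G\to M^\perp$ by $Sg_i=v_i$. Then $\omega(S)\le\sqrt d\,\gamma$ and $\|TS-SU_1|_G\|\le\sqrt d\,\gamma$. Telescoping gives
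$$\|S^*T^nS-U_1^n|_G\|\le nb\sqrt d\,\gamma .$$
For small $\gamma$, the isometry $Y=SJ$ has the required properties. ∎

**Corollary 3.2.** *Let $T$ be power bounded with $\Omega(T)=\mathbb T$, and let $C$ be a contraction of class $C_{00}$. Then $C\prec_uT$. If $T$ is weakly stable, then $C\prec T$. In both cases the errors can be taken compact.*

*Proof.* By the Sz.-Nagy dilation theorem, $C^n=J^*U^nJ$ with $U$ unitary and $J$ isometric. By Lemma 3.1, all finite-dimensional compressions of $(C^n)$ are attainable. Apply Proposition 2.4 with $\Psi_n=C^n$ and $A=I$. ∎

**Proof of Theorem 1.** Corollary 3.2 and (3.1) give (3)⇒(1), with compact errors. The implication (1)⇒(2) is trivial.

Assume (2). Let $T$ be a diagonal operator whose eigenvalues form a dense subset of $\mathbb D$. It is an admissible contraction of class $C_{00}$. If $\sup_n\|\Delta_n(V)\|\le\varepsilon$, then $\|C\|\le1+\varepsilon$ and, for every $x$,
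$$\limsup_n\|C^nx\|\le\varepsilon\|x\|,\qquad\limsup_n\|C^{*n}x\|\le\varepsilon\|x\| .$$
Letting $\varepsilon\to0$ gives (3). ∎

**Proof of Theorem 4.** The implication (1)⇒(2) is trivial.

(2)⇒(3). Let $0<t<1$ and $\lambda=(1-t)\zeta$. Take a unit vector $x$ with $|\langle T^nx,x\rangle-\lambda^n|\le t$ for all $n$. Then $\limsup_n|\langle T^nx,x\rangle|\le t$ and
$$\|Tx-\zeta x\|^2\le2-2\operatorname{Re}\big(\bar\zeta\langle Tx,x\rangle\big)\le4t .$$

(3)⇒(1). Let $\widetilde T$ be a unitary dilation of $T$ on a space containing $H$. Let $x\in H$, and suppose that $\widetilde T^{n_k}x\to z$ weakly, with $|n_k|\to\infty$. Then
$$\|z\|^2=\lim_k\lim_l\langle\widetilde T^{\,n_l-n_k}x,x\rangle\le\limsup_n|\langle T^nx,x\rangle| .$$
It follows that $\omega(x)^2\le\limsup_n|\langle T^nx,x\rangle|$. So (3) gives $\Omega(T)=\mathbb T$, and Corollary 3.2 applies.

Finally let $T$ be unitary. Condition (1.2) is the case $\lambda=0$ of (2). Conversely, assume (1.2), and fix $\zeta\in\mathbb T$ and $m\ge2$. Take a unit vector $x$ with $|\langle T^nx,x\rangle|\le m^{-2}$ for all $n\ne0$. Put $y=m^{-1/2}\sum_{j=0}^{m-1}\bar\zeta^{\,j}T^jx$. Then
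$$\big|\|y\|^2-1\big|\le\frac1m,\qquad\|Ty-\zeta y\|\le\frac2{\sqrt m},\qquad|\langle T^ny,y\rangle|\le\frac1m\quad(n\ge m).$$
Normalizing $y$ and taking $m$ large gives (3). ∎

**Example.** Theorem 4 applies to operators that have no weakly stable part at all. For $k\ge1$ let $\mu_k$ be the Riesz product $\prod_{j\ge1}(1+k^{-1}\cos4^j\theta)$. Let $T$ be multiplication by $z$ on $\bigoplus_kL^2(\mu_k)$. Since $|\widehat\mu_k(n)|\le1/(2k)$ for $n\neq0$, condition (1.2) holds.

On the other hand, $\widehat\mu_k(4^j+m)=\widehat\mu_k(m)/(2k)$ for fixed $m$ and large $j$. Hence $T^{4^j}\to\bigoplus_k(2k)^{-1}I$ weakly, and no nonzero $x$ satisfies $\langle T^nx,x\rangle\to0$. This also shows that $\prec_u$ cannot be replaced by $\prec$ in Theorem 4.

**Proof of Theorem 5.** (1)⇒(2). Let $\pi$ be the quotient map onto the Calkin algebra. By (1), the map $p(\pi(T))\mapsto p(C)$ is well defined, unital and completely contractive. By Arveson's extension theorem [11, Chapter 7], it extends to a unital completely positive map $\Theta$ from the Calkin algebra to $B(K)$.

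We use the following standard lemma ([1]; see also [5, §II.5]). Let $\mathcal A\subset B(H)$ be a separable unital C\*-algebra containing the compact operators. Let $\varphi:\mathcal A\to B(F)$, with $\dim F<\infty$, be unital, completely positive and zero on the compact operators. Then there are isometries $Y_k:F\to H$ with $\|Y_k^*XY_k-\varphi(X)\|\to0$ for all $X\in\mathcal A$.

Apply this to the algebra generated by $I$, $T$ and the compact operators. For a finite-dimensional $F\subset K$, take $\varphi(X)=P_F\Theta(\pi(X))|_F$. For finite-dimensional $M$, the choice $X=P_M$ gives $\|P_MY_k\|\to0$. So for large $k$ we may replace $Y_k$ by the isometric factor in the polar decomposition of $(I-P_M)Y_k$. Since $\omega=0$, the sequence $(P_FC^n|_F)$ is attainable. Proposition 2.4 with $A=I$ gives (2).

(2)⇒(1). Let $M_k$ be increasing finite-dimensional subspaces with dense union. Choose isometries $V_k:K\to M_k^\perp$ with $\sup_n\|\Delta_n(V_k)\|\le1/k$. Then
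$$\|p(C)\|=\lim_k\|(I\otimes V_k)^*p(T)(I\otimes V_k)\|\le\lim_k\|p(T)(I\otimes P_{M_k^\perp})\|=\|p(T)\|_e .\qquad ∎$$

## 4. Proof of Theorem 2

The following lemma is also a consequence of the dilation theorem in [2]. We give a direct proof, in the spirit of Bonsall's decompositions into Poisson kernels [3].

**Lemma 4.1.** *If $\|C\|<1$, there are a diagonal operator $D$ with eigenvalues in $\mathbb D$ and an isometry $E$ such that $C^n=E^*D^nE$ for all $n\ge0$.*

*Proof.* Let $p_\lambda(z)=(1-|\lambda|^2)/|z-\lambda|^2$, and let $dm$ be normalized Lebesgue measure on $\mathbb T$.

Suppose $G:\mathbb T\to B(K)$ is norm continuous and $G\ge cI$ for some $c>0$. The Poisson means $\int p_{\rho w}(z)G(w)\,dm(w)$ converge to $G(z)$ uniformly as $\rho\uparrow1$. Approximating such a mean by a Riemann sum, we find a finite sum
$$S(z)=\sum_ip_{\lambda_i}(z)B_i,\qquad\lambda_i\in\mathbb D,\quad B_i\ge0,$$
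with $\sup_z\|S(z)-G(z)/2\|\le c/4$. Then $G/4\le G-S\le3G/4$, so the step can be repeated with $G-S$. Iterating, we obtain a uniformly convergent expansion $G=\sum_kp_{\lambda_k}B_k$ with $\lambda_k\in\mathbb D$ and $B_k\ge0$.

Apply this to
$$G(z)=(I-zC^*)^{-1}(I-C^*C)(I-\bar zC)^{-1}=I+\sum_{n\ge1}(\bar z^nC^n+z^nC^{*n}).$$
Integrating against $z^n\,dm$ gives $C^n=\sum_k\lambda_k^nB_k$ for $n\ge0$. Take $D=\bigoplus_k\lambda_kI_K$ and $Ex=(B_k^{1/2}x)_k$. ∎

We also need a result of Müller and Tomilov ([7]; see [8, Theorem 4.4 and (5.1)]). If $\mathbb T\subset\sigma(T)$, $\lambda\in\mathbb D$ and $N\ge1$, then there is an infinite-dimensional subspace $L$ with $P_LT^n|_L=\lambda^nI_L$ for $n\le N$. Such an $L$ meets every subspace of finite codimension nontrivially. So for admissible $T$ the scalar sequence $(\lambda^n)_{n\ge0}$ is exactly attainable.

**Proof of Theorem 2.** Applying Lemma 4.1 to each summand of $C$, write $C^n=E^*D^nE$, where $D=\operatorname{diag}(\lambda_j)$ and $\lambda_j\in\mathbb D$. Apply all parts of Lemma 2.2 to the sequences $\psi^{(j)}_n=\lambda_j^n$, with $r_0=0$, and put $V=ZE$. Then $\Delta_n(V)=E^*R_nE$, which has the three stated properties. ∎

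There are two limits to improving Theorem 2.

- One cannot take $r_n=0$ for all $n$. For $C=0$ and unitary $T$ this would give a vector whose spectral measure is Lebesgue measure, whereas an admissible unitary can be singular.
- The theorem fails for general contractions of class $C_{00}$. The diagonal $T$ in the proof of Theorem 1 satisfies $\|Tx\|<\|x\|$ for $x\ne0$. So no compression of it equals the $2\times2$ nilpotent Jordan block.

## 5. Proof of Theorem 3

Let $C$ be a contraction, with minimal unitary dilation $U$ and embedding $J$. By [12, Theorem II.1.1],
$$\widehat K=\mathcal D_-\oplus JK\oplus\mathcal D_+,\qquad U\mathcal D_+\subset\mathcal D_+,\quad U^{-1}\mathcal D_-\subset\mathcal D_- .$$
Thus
$$U^{-n}JJ^*U^n=I-P_{U^{-n}\mathcal D_+}-P_{U^{-n}\mathcal D_-},$$
and both projections on the right are monotone in $n\in\mathbb Z$. Hence the strong limits
$$P_\pm=\lim_{n\to\pm\infty}U^{-n}JJ^*U^n$$
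exist. They are projections commuting with $U$, and $\|P_\pm y\|=\lim_{n\to\pm\infty}\|J^*U^ny\|$. Consequently
$$\widehat K_f=\ker P_+\cap\ker P_-,\qquad\widehat K_r=\overline{P_+\widehat K+P_-\widehat K}.$$

Let $J_r:K\to\widehat K_r$ and $J_f:K\to\widehat K_f$ be the components of $J$. By minimality, the spaces $U_f^mJ_fK$, $m\in\mathbb Z$, span $\widehat K_f$. For $y\in\widehat K_f$ and $x\in K$,
$$\langle U_f^ny,U_f^mJ_fx\rangle=\langle J^*U^{n-m}y,x\rangle\to0\qquad(n\to\infty).$$
So $U_f$ is weakly stable.

The next lemma shows that an asymptotic dilation is exact on $\widehat K_r$. It uses the classical device of constructing intertwining operators as Banach limits.

**Lemma 5.1.** *Let $T\in B(H)$ be unitary, and let $V:K\to H$ be an isometry with $\|\Delta_n(V)\|\to0$. Then there is an isometry $W:\widehat K_r\to H$ with $TW=WU_r$ and $W^*V=J_r$.*

*Proof.* For $n\in\mathbb Z$ put $\Delta_n=V^*T^nV-J^*U^nJ$. Since $\Delta_{-n}=\Delta_n^*$, we have $\|\Delta_n\|\to0$ as $|n|\to\infty$.

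Let $X_n=T^{-n}VJ^*U^n:\widehat K\to H$. Fix a Banach limit, and define $W_\pm$ by
$$\langle W_\pm y,h\rangle=\operatorname{LIM}_{n\to\infty}\langle X_{\pm n}y,h\rangle .$$
From $T^{-1}X_nU=X_{n+1}$ we get $TW_\pm=W_\pm U$. Next,
$$V^*X_n=J^*(U^{-n}JJ^*U^n)+\Delta_{-n}J^*U^n\longrightarrow J^*P_\pm$$
strongly as $n\to\pm\infty$. Hence $V^*W_\pm=J^*P_\pm$, that is, $W_\pm^*V=P_\pm J$.

For signs $\alpha,\beta$ it follows that
$$W_\alpha^*X_n=U^{-n}W_\alpha^*VJ^*U^n=P_\alpha U^{-n}JJ^*U^n\longrightarrow P_\alpha P_\beta$$
strongly as $n\to\beta\infty$. Thus $W_\alpha^*W_\beta=P_\alpha P_\beta$. Therefore the formula
$$W(P_+y+P_-z)=W_+y+W_-z$$
is well defined and extends to an isometry on $\widehat K_r$. It satisfies $TW=WU_r$ and $V^*W=J^*|_{\widehat K_r}=J_r^*$. ∎

**Proof of Theorem 3: sufficiency.** We may assume $T=U_r\oplus T'$. If $\widehat K_f=0$, the embedding $J$ gives zero error. So assume $\widehat K_f\ne0$.

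Let $A=(J_fJ_f^*)^{1/2}\in B(\widehat K_f)$. By polar decomposition, $J_f=AS$ with $\|S\|\le1$. For $y\in\widehat K_f$,
$$\|AU_f^ny\|=\|J^*U^ny\|\to0\qquad(|n|\to\infty).$$
Hence $AU_f^nA\to0$ $*$-strongly.

By (3.1) and Lemma 3.1, the finite-dimensional compressions of $(U_f^n)$ are attainable for the powers of $T'$. Apply Proposition 2.4 to these powers, with $\Psi_n=U_f^n$ and the weight $A$. Let $V'$ be the resulting isometry on $\widehat K_f$. Then $V=(I\oplus V')J$ is an isometry, and
$$\Delta_n(V)=J_f^*(V'^*T'^nV'-U_f^n)J_f=S^*A(V'^*T'^nV'-U_f^n)AS .$$
So (1.1) holds.

**Necessity.** Let $C\prec T$. Then $\|C\|\le1$. Choose $V_k$ satisfying (1.1) with $\varepsilon=1/k$, and let $W_k$ be given by Lemma 5.1.

The subspace $W_k\widehat K_r$ reduces $T$. The operator
$$B_k=V_k-W_kJ_r=(I-W_kW_k^*)V_k$$
is a contraction with range orthogonal to this subspace. Hence $V_k^*T^nV_k=J_r^*U_r^nJ_r+B_k^*T^nB_k$, and so
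$$B_k^*T^nB_k-J_f^*U_f^nJ_f=V_k^*T^nV_k-J^*U^nJ\qquad(n\in\mathbb Z). \tag{5.1}$$
The right side has norm at most $1/k$ and tends to $0$ as $|n|\to\infty$.

Let $S_k$ be the restriction of $T$ to the reducing subspace generated by $B_kK$. Then $U_r\oplus S_k$ is unitarily equivalent to a direct summand of $T$. By (5.1) and the weak stability of $U_f$, we have $B_k^*T^nB_k\to0$ weakly. The vectors $T^mB_kx$ span the space of $S_k$, so $S_k$ is weakly stable.

By (5.1), as $k\to\infty$,
$$B_k^*g(T)B_k\to J_f^*g(U_f)J_f$$
in norm for every trigonometric polynomial $g$. By uniform approximation this holds for every $g\in C(\mathbb T)$.

Let $\Sigma$ be the closure of $\bigcup_k\sigma(S_k)$, and take a continuous $g\ge0$ with zero set $\Sigma$. Then $B_k^*g(T)B_k=0$ for all $k$. Hence $J_f^*g(U_f)J_f=0$, and so $g(U_f)J_f=0$. Minimality gives $g(U_f)=0$. Thus $\sigma(U_f)\subset\Sigma$.

It remains to replace the operators $S_k$ by a single one. Let $\mu$ be a scalar spectral measure of $T$. Let $d$, $d_r$ and $d_k$ be the multiplicity functions of $T$, $U_r$ and $S_k$ with respect to $\mu$, with values in $\{0,1,\dots,\infty\}$. Then $d_r+d_k\le d$ almost everywhere, for every $k$. Let $T'$ be the unitary with multiplicity function $d'=\sup_kd_k$.

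- Since $d_r+d'\le d$, the operator $U_r\oplus T'$ is equivalent to a direct summand of $T$.
- Since $d'\le\sum_kd_k$, the operator $T'$ is equivalent to a direct summand of $\bigoplus_kS_k$. So it is weakly stable.
- Since $d'\ge d_k$ for all $k$, we have $\sigma(T')\supset\Sigma\supset\sigma(U_f)$.

This completes the proof. ∎

**Example.** Let $S$ and $B$ be the unilateral and bilateral shifts of multiplicity one, and let $0$ act on $\mathbb C$. Then $S\prec B$ and $0\prec B$. For $C=S\oplus0$, both $U_r$ and $U_f$ are equivalent to $B$. Theorem 3 therefore shows that $S\oplus0\not\prec B$. It also shows that, for a weakly stable unitary $T'$, we have $S\oplus0\prec B\oplus T'$ if and only if $\sigma(T')=\mathbb T$.

## References

1. W. Arveson, *Notes on extensions of C\*-algebras*, Duke Math. J. 44 (1977).
2. H. Bercovici, C. Foias and C. Pearcy, *Dilation theory and systems of simultaneous equations in the predual of an operator algebra. I*, Michigan Math. J. 30 (1983).
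3. F. F. Bonsall, *Decompositions of functions as sums of elementary functions*, Quart. J. Math. Oxford 37 (1986).
4. J.-C. Bourin, *Compressions and pinchings*, J. Operator Theory 50 (2003), 211–220.
5. K. R. Davidson, *C\*-Algebras by Example*, American Mathematical Society, 1996.
6. C.-K. Li, V. I. Paulsen and Y.-T. Poon, *Preservation of the joint essential matricial range*, arXiv:1805.10600.
7. V. Müller and Yu. Tomilov, *Circles in the spectrum and the geometry of orbits: a numerical ranges approach*, J. Funct. Anal. 274 (2018); arXiv:1607.00040.
8. V. Müller and Yu. Tomilov, *Joint numerical ranges and compressions of powers of operators*, J. London Math. Soc. 99 (2019); arXiv:1711.07931. Numbering follows the arXiv version.
9. V. Müller and Yu. Tomilov, *Diagonals of operators and Blaschke's enigma*, Trans. Amer. Math. Soc. 372 (2019); arXiv:1805.08188.
10. V. Müller and Yu. Tomilov, *On regularity of compressions and diagonals of operator functions*, arXiv:2512.15467.
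11. V. Paulsen, *Completely Bounded Maps and Operator Algebras*, Cambridge University Press, 2002.
12. B. Sz.-Nagy, C. Foias, H. Bercovici and L. Kérchy, *Harmonic Analysis of Operators on Hilbert Space*, 2nd ed., Springer, 2010.
13. D. Voiculescu, *A non-commutative Weyl–von Neumann theorem*, Rev. Roumaine Math. Pures Appl. 21 (1976).
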